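\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\dfpp}{\mathrm d_{\mathrm{fpp}}}
\newcommand{\dgr}{\mathrm d_{\mathrm{gr}}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{First-passage percolation and Tutte's bijection\\ in every sublinear genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study uniform random quadrangulations and general maps of size $n$ on a surface whose genus is an arbitrary sequence $g_n=o(n)$. With high probability, and simultaneously for all pairs of vertices, the first-passage percolation distance is a constant multiple of the graph distance, up to a factor $1\pm\ve$ and an additive error of order $\log n$. The constant is the same as on the sphere. In particular, Tutte's bijection is asymptotically an isometry in every sublinear genus, and a random map has the same large-scale metric as its dual. For general maps the logarithmic error is optimal. The proof rests on a Peierls inequality for chains of balls, in which the entropy per ball does not grow with the radius.
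\end{abstract}

\tableofcontents

\section{Introduction}

A map of genus $g$ is a finite connected graph drawn on the closed orientable surface with $g$ handles so that all faces are discs. Loops and multiple edges are permitted, and our maps are rooted at an oriented edge. By a quadrangulation we mean a bipartite map whose faces have degree $4$. Colour the vertices of a quadrangulation $Q$ black and white, the root vertex being white. The diagonals joining the white corners of the faces form a map $M$, and the black diagonals form its dual $M^*$. This is Tutte's bijection between quadrangulations with $n$ faces and maps with $n$ edges of the same genus.

Give the edges of a map $\Gamma$ independent weights with a common law, supported on a compact subset of $(0,\infty)$. The first-passage percolation distance $\dfpp^\Gamma(x,y)$ is the least weight of a path from $x$ to $y$. Unit weights give the graph distance $\dgr^\Gamma$. Curien and Le Gall \cite{CLG} discovered that these two distances are asymptotically proportional on large planar triangulations. Leh\'ericy \cite[Theorems 1 and 2]{Leh} proved that there are constants $\bc,\bc'>0$, depending on the law of the weights, such that for a uniform \emph{planar} quadrangulation $Q$ with $n$ faces,
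\begin{equation}\label{planar}
\max_{x,y\in V(Q)}\bigl|\dfpp^Q(x,y)-\bc\,\dgr^Q(x,y)\bigr|+\max_{x,y\in V(M)}\bigl|\dfpp^M(x,y)-\bc'\,\dgr^Q(x,y)\bigr|=o(n^{1/4})
\end{equation}
in probability. He also showed that $\bc'=1$ for unit weights. Related results for other planar models appear in \cite{AFL,Car,Stu}.

It is natural to ask whether \eqref{planar} owes anything to the topology of the sphere. Its proof uses the skeleton decomposition and the convergence to the Brownian map, and neither is available when the genus grows. What is known there is mainly local convergence \cite{BL} and, for triangulations of genus proportional to their size, the logarithmic behaviour of graph distances \cite{BCL,Lio}. We show that proportionality holds in every sublinear genus, and at every scale above $\log n$.

Throughout, $(g_n)$ is any sequence of nonnegative integers with $g_n/n\to0$. The quadrangulation $Q_n$ is uniform among those with $n$ faces and genus $g_n$, and $M_n$, $M_n^*$ are the associated maps. Thus $M_n$ is uniform among maps with $n$ edges and genus $g_n$. We abbreviate ``with probability tending to $1$ as $n\to\infty$'' to w.h.p.

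\begin{theorem}\label{T1}
For every $\ve>0$ there is a constant $C$, depending only on $\ve$ and on the law of the weights, such that w.h.p.
\begin{align*}
\bigl|\dfpp^{Q_n}(x,y)-\bc\,\dgr^{Q_n}(x,y)\bigr|&\le\ve\,\dgr^{Q_n}(x,y)+C\log n&&\text{for all }x,y\in V(Q_n),\\
\bigl|\dfpp^{M_n}(x,y)-\bc'\,\dgr^{Q_n}(x,y)\bigr|&\le\ve\,\dgr^{Q_n}(x,y)+C\log n&&\text{for all }x,y\in V(M_n).
\end{align*}
Here $\bc$ and $\bc'$ are the planar constants of \eqref{planar}. The second bound also holds for $M_n^*$.
\end{theorem}

Even on the sphere this is stronger than \eqref{planar}, which says nothing about the ratio of the distances below the scale $n^{1/4}$. For unit weights we obtain the following statement about Tutte's bijection.

\begin{theorem}\label{T2}
For every $\ve>0$ there is a constant $C$ such that w.h.p.
\[
\bigl|\dgr^{M_n}(x,y)-\dgr^{Q_n}(x,y)\bigr|\le\ve\,\dgr^{Q_n}(x,y)+C\log n\qquad\text{for all }x,y\in V(M_n),
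\]
and likewise for $M_n^*$. The order of the additive term is optimal: w.h.p.\ there are $x,y\in V(M_n)$ with $\dgr^{Q_n}(x,y)\le2$ and $\dgr^{M_n}(x,y)\ge\frac16\log n$.
\end{theorem}

Handles shorten distances, so one should check that an error of order $\log n$ is still negligible. It always is.

\begin{theorem}\label{T3}
For all $a,\ve>0$, w.h.p.\ at most $n^{1+\ve}$ pairs of vertices of $Q_n$ are at distance at most $a\log n$. Consequently
\[
\frac1{\diam Q_n}\max_{x,y\in V(M_n)}\bigl|\dgr^{M_n}(x,y)-\dgr^{Q_n}(x,y)\bigr|\longrightarrow0
\]
in probability, and the same holds for the differences in Theorem \ref{T1}.
\end{theorem}

For a fixed genus $g$, Bettinelli and Miermont \cite[Theorem 1.1]{BM} proved that $(V(Q_n),(9/8n)^{1/4}\dgr^{Q_n})$ converges in distribution, in the Gromov--Hausdorff sense, to the Brownian surface of genus $g$. Every vertex of $Q_n$ has a neighbour of the other colour. Theorem \ref{T2} therefore shows that a uniform map of genus $g$ and its dual converge jointly with $Q_n$ to one and the same Brownian surface. By Theorem \ref{T1}, so do the first-passage metrics, up to the factors $\bc$ and $\bc'$.

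We do not treat genus proportional to $n$. There the diameter should be of order $\log n$, as it is for triangulations \cite{BCL}, and we expect Theorem \ref{T3} to fail.

Our proof takes \eqref{planar} as an input. Locally $Q_n$ resembles a planar quadrangulation, so \eqref{planar} describes most balls of a large fixed radius $r$. This is far from enough, because a geodesic visits a vanishing fraction of the vertices and might run through exceptional balls only. On a lattice one excludes this by a Peierls argument on blocks \cite{Kes}. Here there are no blocks and no independence. Moreover, given one ball of a chain, there are about $r^3$ choices for the centre of the next, while \eqref{planar} comes with no rate to pay for them.

We remove this entropy by drawing the centres at random near the path. A single path then produces many chains, and each chain may be discounted by a factor of order $r^{-4}$ per ball. The discount exactly offsets the choices of a centre and of a radius. Independence is replaced by an inequality between partition functions. The genus enters only through the Carrell--Chapuy recursion \cite{CC} and the ratio theorem of Budzinski and Louf \cite{BL}. The use of such recursions to control short cycles comes from \cite{BL,Louf}. Closing up holes to compare numbers of maps is also used in \cite{BL,BCL}; we need a version with the exact exponential rate in the perimeter.

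Section \ref{S2} collects the known results that we use. Section \ref{S3} proves moment estimates on the sphere, and Section \ref{S4} compares genus $g_n$ with genus $0$. The central estimate, on chains of balls, is in Section \ref{S5}. We prove Theorem \ref{T1} in Section \ref{S6}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S7}.

\section{Preliminaries}\label{S2}

We write $d$ for the graph distance in the quadrangulation $Q$ under consideration, and $\Gamma$ for any of $Q$, $M$, $M^*$. The ends of an edge of $\Gamma$ are at $d$-distance at most $2$. Set $\bc_Q=\bc$ and $\bc_M=\bc_{M^*}=\bc'$. Reversing the root edge exchanges the colours, so \eqref{planar} holds for $M^*$ too. We take all weights on the three maps independent, and let $\kappa$ be an upper bound for them. The constant $C$ may change from line to line, and $\asymp$ means equality up to constant factors.

\paragraph{Enumeration.}
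Let $\tau(n,g)$ be the number of quadrangulations with $n$ faces and genus $g$, with $\tau(0,0)=1$, and let $f(n,g)=(2n+1)\tau(n,g)$. Tutte's formula is
\[
\tau(n,0)=\frac{2\cdot3^n(2n)!}{n!\,(n+2)!}\asymp12^n(n+1)^{-5/2}.
\]
The recursion of Carrell and Chapuy \cite[Theorem 1]{CC} reads
\begin{multline}\label{CC}
(n+1)\tau(n,g)=(8n-4)\tau(n-1,g)+(2n-3)(n-1)(2n-1)\tau(n-2,g-1)\\
+3\sum_{n_1+n_2=n-2}\ \sum_{h_1+h_2=g}f(n_1,h_1)f(n_2,h_2).
\end{multline}
Keeping only the last term and iterating, we get for every $j\ge1$
\begin{equation}\label{conv}
\sum_{n_1+\dots+n_j=N}\ \sum_{h_1+\dots+h_j=g}\ \prod_{i=1}^jf(n_i,h_i)\le f(N+2j-2,g).
\end{equation}
Budzinski and Louf \cite[Theorem 1 and Corollary 1]{BL} proved that $\tau(n,g_n)/\tau(n-1,g_n)$ has a limit that depends only on $\lim g_n/n\in[0,1/2)$. Comparing with genus $0$ gives, for every sequence $g_n=o(n)$,
\begin{equation}\label{ratio}
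\tau(n,g_n)/\tau(n-1,g_n)\longrightarrow12 .
\end{equation}

\paragraph{Quadrangulations with a boundary.}
These are connected bipartite maps whose root face has some degree $2p$ and whose other faces, called inner faces, have degree $4$. The boundary need not be simple, and $p$ is the half-perimeter. Let $a(m,g,p)$ count those with $m$ inner faces and genus $g$. They have $2m+p$ edges, and $a(m,g,1)=\tau(m,g)$. It is classical that
\[
W(p):=\sum_m12^{-m}a(m,0,p)=\frac{2^{p+1}(2p)!}{p!\,(p+2)!}\asymp8^p(p+1)^{-5/2}.
\]
A \emph{Boltzmann disc} of half-perimeter $p$ is a planar map of this kind, chosen with probability $12^{-m}/W(p)$. Deleting a boundary edge leaves one or two components, which are independent Boltzmann discs given their perimeters. See \cite{Budd,Cur}.

\paragraph{Patterns and balls.}
A \emph{pattern} $t$ is a rooted bipartite planar map with some distinguished faces, called holes, all other faces being quadrangles. Write $|t|$ for the number of quadrangles and $p_h$ for the half-perimeter of the hole $h$. Set
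\[
\|t\|=|t|+\sum_hp_h,\qquad w(t)=12^{-|t|}\prod_hW(p_h).
\]

For a vertex $x$ and an integer $\rho\ge1$, call a vertex \emph{interior} if its distance to $x$ is less than $\rho$. The ball $B_\rho(x)$ consists of the faces incident to an interior vertex, glued only along the edges that have an interior endpoint. It is rooted at an edge leaving $x$. The sides that remain unglued bound its holes, which are simple and disjoint. Each face has at most two such sides, so a planar ball $b$ is a pattern with $\|b\|\le2|b|$.

Let $\mu$ be the finite measure giving mass $12^{-n}$ to each planar quadrangulation with $n\ge1$ faces. Under $\mu$, quantities that depend on a vertex are evaluated at the root vertex. Any planar filling of the holes of a planar ball $b$ of radius $\rho$ has $b$ as its ball. Hence
\begin{equation}\label{markov}
\mu(B_\rho=b)=w(b),
\end{equation}
and given $B_\rho$ the holes contain independent Boltzmann discs.

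\paragraph{Labelled trees.}
A labelled tree is a plane tree with integer labels that change by at most $1$ along each edge. We use three forms of the Cori--Vauquelin--Schaeffer correspondence.
\begin{enumerate}
\item[(a)] Planar quadrangulations correspond to trees with positive labels and root label $1$ \cite{CD}. The vertices of the tree are the non-root vertices of the map, labelled by their distance to the root. Each face contains one edge of the tree.
\item[(b)] A uniform planar quadrangulation with $n$ faces and a marked vertex is coded by a uniform labelled tree with $n$ edges, whose vertices are the unmarked ones. Let $u_0,\dots,u_{2n}$ be the contour sequence and $L_i$ the label of $u_i$. Then $d(u_i,u_j)\le2\operatorname{osc}_{[i,j]}L+2$, where osc denotes maximum minus minimum \cite[Proposition 5.9]{LGM}. By \cite[Lemma 4.4]{LGM} and Kolmogorov's chaining argument, for every $q>4$,
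\begin{equation}\label{holder}
\E\bigl[(\operatorname{osc}_{[i,i+m]}L)^q\bigr]\le C_q\,m^{q/4}.
\end{equation}
\item[(c)] Planar quadrangulations with half-perimeter $p$ and a marked vertex correspond to sequences of $p$ labelled trees, together with one of $\binom{2p}p$ bridges \cite[Section 2]{Bet}. Edges of the trees correspond to inner faces, the roots lie on the boundary, and the distance bound of (b) holds in each tree.
\end{enumerate}

\section{Estimates on the sphere}\label{S3}

Fix $\delta\in(0,1/100]$. The scale $r$ is a large multiple of $4$, and $s=\lfloor\delta r\rfloor\ge8$. Constants in this section may depend on $\delta$ but not on $r$. We use the normalized measure
\[
\mu_r=r^6\,\mu\bigl(\,\cdot\,\cap\{\diam\ge r/2\}\bigr).
\]

\subsection{Volumes of balls}

Let $N_r$ be the number of vertices at distance between $1$ and $r$ from the root. By (a), $|B_\rho|\le N_{\rho+1}$.

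\begin{lemma}\label{Lvol}
There is $\lambda>0$ such that, for all integers $r\ge1$,
\[
\int\bigl(e^{\lambda N_r/r^4}-1-\lambda N_r/r^4\bigr)\,d\mu\le Cr^{-6}.
\]
\end{lemma}

\begin{proof}
We view the tree in (a) as a multitype branching process, as in \cite{CD}. Give weight $1/12$ to each edge. The total weight of trees with positive labels and root label $i$ is \cite{BDG}
\[
R(i)=\frac{2i(i+3)}{(i+1)(i+2)},\qquad\text{which satisfies}\qquad\frac1{R(i)}=1-\frac{R(i-1)+R(i)+R(i+1)}{12}.
\]
The mean offspring matrix is $H(i,j)=R(i)R(j)/12$, for $i,j\ge1$ and $|i-j|\le1$.

The last identity holds for real $i$. Differentiating it, we see that $\phi=R'/R\asymp i^{-3}$ satisfies $H\phi(i)=\phi(i)$ for $i\ge2$ and $H\phi(1)<\phi(1)$. Conjugation by $\phi$ thus turns $H$ into a birth-and-death chain, killed only from state $1$. It is reversible for $\phi^2$, with conductances $H(i,i+1)\phi(i)\phi(i+1)\asymp i^{-6}$. The resistance to infinity is infinite, and the resistance from $i$ to the cemetery is of order $i^7$. So $G=\sum_{k\ge0}H^k$ satisfies
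\[
G(i,j)\asymp\phi(i)\phi(j)\min(i,j)^7\asymp\frac{\min(i,j)^4}{\max(i,j)^3}.
\]
Let $\chi=\one_{[1,r]}$ and $\psi=G\chi$. Summation gives $\psi(i)\asymp\min(i^2,r^5i^{-3})$, and then
\[
G(\psi^2)\le Cr^4\psi,\qquad G(\psi^2)(1)\le Cr^2 .
\]

Let $z=\lambda r^{-4}$. Start the process from label $i$, let $N$ count the labels at most $r$, and put $u(i)=\E_i[e^{zN}]-1$. Then $\E_i[N]=\psi(i)$, and $u$ is the increasing limit of the iterates, started from $0$, of
\[
u\longmapsto\frac{e^{z\chi}}{1-Hu}-1 .
\]
When $z\le1/4$ and $Hu\le1/4$, this expression is at most $Hu+z\chi+3(Hu)^2+3z^2\chi$. Let $\bar u=z\psi+15z^2G(\psi^2)$. For $\lambda$ small, $H\bar u\le\bar u\le2z\psi\le1/4$. Since $\psi\ge\chi$,
\[
\bar u-H\bar u=z\chi+15z^2\psi^2\ge z\chi+3(H\bar u)^2+3z^2\chi .
\]
Hence $u\le\bar u$, and $u(1)-z\psi(1)\le Cz^2r^2\le Cr^{-6}$.
\end{proof}

The discount attached to a ball will be the inverse of
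\[
v(x)=\min_{y:\,d(x,y)\le s}\#\{z:d(y,z)\le s\}.
\]

\begin{lemma}\label{Lsmall}
The total mass of $\mu_r$ and $\int(r^4/v)^4\,d\mu_r$ are bounded in $r$. Moreover, with $n$ the number of faces, $\sup_r\mu_r(n/r^4\notin[1/B,B])\to0$ as $B\to\infty$.
\end{lemma}

\begin{proof}
Condition on $n$ and use (b). By \eqref{holder},
\begin{equation}\label{diam}
\P(\diam\ge r/2)\le C(n/r^4)^{12}.
\end{equation}
For $1\le m\le2n$, cover $[0,2n]$ by at most $4n/m$ intervals of length $m$. Each interval visits at least $m/2$ vertices. If the oscillation of $L$ is at most $(s-3)/2$ on all of them, then every vertex, including the marked one, has at least $m/2$ vertices within distance $s$. By \eqref{holder} with $q=40$,
\[
\P(v<m/2)\le C\,\frac n{r^4}\Bigl(\frac m{r^4}\Bigr)^9 .
\]
Summing over dyadic $m$ gives $\E[(r^4/v)^8]\le C(1+n/r^4+(r^4/n)^8)$. With \eqref{diam} and the Cauchy--Schwarz inequality,
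\[
\E\bigl[(r^4/v)^4;\ \diam\ge r/2\bigr]\le C\min\bigl((n/r^4)^2,(n/r^4)^{1/2}\bigr).
\]
The lemma follows by summing this bound and \eqref{diam} against $12^{-n}\tau(n,0)\asymp n^{-5/2}$.
\end{proof}

\subsection{Perimeters of holes}

For a ball $b$ let $S(b)=\sum_hp_h^{9/4}$, the sum being over its holes.

\begin{lemma}\label{Lholes}
For $1\le\rho\le2r$ we have $\int(S(B_\rho)/r^{9/2})^8\,d\mu_r\le C$.
\end{lemma}

\begin{proof}
Consider a Boltzmann disc of half-perimeter $p\ge1$, and let $m=\min(p,r^2)$. We claim that the expected number of vertices within distance $Cr$ of its boundary is at least $pm/C$.

Weight discs with a marked vertex by $1/12$ per inner face. By (c) the total weight is $2^p\binom{2p}p\asymp p^2W(p)$. After normalization, the $p$ trees are independent critical geometric Galton--Watson trees with uniform label increments. With respect to this law, the Boltzmann disc has density of order $p^2/\#V$, where $\#V$ is the number of vertices.

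A given tree has between $m^2$ and $2m^2$ vertices with probability of order $1/m$. Given this, \eqref{holder} shows that with probability at least $1/2$ all its vertices are within distance $C\sqrt m\le Cr$ of its root. Independently, the other trees have at most $Cp^2$ vertices in total with probability at least $1/2$. On these events the density is bounded below. Each of the $p$ trees thus contributes at least $m/C$, which proves the claim.

Let $T=\sum_hp_h\min(p_h,r^2)$, over the holes of $B_\rho$. The vertices of the discs filling the holes are distinct vertices of the quadrangulation. By the claim, $T$ is at most $C$ times the conditional expectation of $N_{Cr}$ given $B_\rho$. Jensen's inequality and Lemma \ref{Lvol} give $\int(T/r^4)^k\,d\mu\le C_kr^{-6}$ for $k\ge2$. Finally, separating the holes according to whether $p_h\le r^2$,
\[
S(B_\rho)/r^{9/2}\le T/r^4+(T/r^4)^{9/4}.\qedhere
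\]
\end{proof}

\subsection{The defect of a vertex}

Distances in $M$ are not bounded by a multiple of $d$, so we need to control degrees. Let $X_r(x)$ be the largest sum of vertex degrees along a $d$-geodesic that starts at $x$ and has at most $r$ edges.

\begin{lemma}\label{Ldeg}
There is $\lambda'>0$ such that $\int e^{\lambda'X_r}d\mu\le C^r$.
\end{lemma}

\begin{proof}
In a Boltzmann disc, the vertex at a given boundary corner has degree one with probability $W(p-1)/W(p)\ge1/8$. Delete its edges one at a time. Their number is dominated by a geometric variable $\Delta$ of parameter $1/8$. What remains is a family of independent Boltzmann discs, with each former neighbour at a known boundary corner.

Double the root edge to get a disc of half-perimeter $1$, and repeat this operation along a self-avoiding path $x_0,\dots,x_j$ from the root. If $\Delta_i$ edges are deleted at $x_i$, there are at most $\Delta_i$ choices for $x_{i+1}$, and $\sum\deg x_i\le2\sum\Delta_i$. So the expected sum of $\exp(\lambda'\sum\deg x_i)$ over such paths is at most $\E[(1+\Delta)e^{2\lambda'\Delta}]^{j+1}$. This is finite for small $\lambda'$, and we sum over $j\le r$.
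\end{proof}

We now measure the failure of \eqref{planar} near a vertex $x$, in a quadrangulation of any genus. Put $r_0=r-6s$.
\begin{itemize}
\item Let $D^-_\Gamma(x)=1$ if some path of $\Gamma$ with weight less than $\bc_\Gamma(r-8s)$ starts within distance $s$ of $x$ and reaches distance at least $r_0$ from $x$. Otherwise let $D_\Gamma^-(x)=0$.
\item Let $d_x^\Gamma$ be the first-passage distance in $\Gamma$ along paths whose vertices are at distance less than $r_0$ from $x$. Let
\[
D_\Gamma^+(x)=\frac1r\max\bigl(d_x^\Gamma(z,z')-\bc_\Gamma(r/2+s)\bigr)_+,
\]
the maximum being over $z,z'\in V(\Gamma)$ with $d(x,z)\le3s$ and $d(z,z')\le r/2$.
\end{itemize}
The \emph{defect} is $D(x)=\sum_\Gamma(D_\Gamma^-(x)+D_\Gamma^+(x))$. It does not depend on which colour is called white. It is determined by $B_{r_0}(x)$ and by the weights of the glued edges and the diagonals of this ball. The quantity $v(x)$ is also determined by $B_{r_0}(x)$.

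\begin{lemma}\label{Ldef}
For every $A>0$, $\int\E[(e^{AD}-1)^4]\,d\mu_r\to0$ as $r\to\infty$, where $\E$ averages over the weights.
\end{lemma}

\begin{proof}
Suppose that $|\dfpp^\Gamma-\bc_\Gamma d|\le\bc_\Gamma s$ for all pairs of vertices of $\Gamma$. Then $D^-_\Gamma(x)=0$. An optimal path between $z$ and $z'$ as above stays within distance $r/2+5s<r_0$ of $x$, so $D_\Gamma^+(x)=0$ too. By \eqref{planar} and Lemma \ref{Lsmall}, the event $\{D>0\}$ therefore has $\mu_r$-measure tending to $0$.

In all cases we may join $z$ to $z'$ by two $d$-geodesics through $x$. A vertex $y\notin V(\Gamma)$ on this path can be bypassed by at most $\deg y$ diagonals of the faces around $y$. Thus $d_x^\Gamma(z,z')\le2\kappa X_r(x)$, and $D\le3+6\kappa X_r/r$.

Fix a large constant $C_0$. On $\{X_r\le C_0r\}$ the defect is bounded, so this part of the integral tends to $0$. For large $r$, Lemma \ref{Ldeg} bounds the other part by
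\[
r^6e^{12A}\int_{\{X_r>C_0r\}}e^{\lambda'X_r/2}\,d\mu\le r^6e^{12A}\,C^re^{-\lambda'C_0r/2}\longrightarrow0.\qedhere
\]
\end{proof}

\section{Technical tools in higher genus}\label{S4}

\subsection{Ratios and short cycles}

\begin{lemma}\label{Lratio}
Let $\eta>0$. For all large $n$ and all $N\ge0$,
\[
\tau(N,g_n)\le12^{N-n}e^{\eta|N-n|}\,\tau(n,g_n).
\]
\end{lemma}

\begin{proof}
Since \eqref{ratio} holds for every sublinear sequence, $\tau(N,g_n)/\tau(N-1,g_n)\to12$ uniformly in $N\ge n/2$. This settles the case $N\ge n/2$. For $N<n/2$, \eqref{conv} gives $\tau(N,g_n)\tau(n-2-N,0)\le f(n,g_n)$. Hence $\tau(N,g_n)\le Cn^{7/2}12^{N-n}\tau(n,g_n)$, which is enough.
\end{proof}

Let $\mathcal N_K$ be the event that every simple cycle of $Q_n$ with length at most $K$ separates the surface. On this event, every closed walk of length at most $K$ is trivial in homology modulo $2$.

\begin{lemma}\label{Lcycles}
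For every $K$, $\P(\mathcal N_K)\to1$.
\end{lemma}

\begin{proof}
Take $g=g_n$ in \eqref{CC} and divide by the left-hand side. By \eqref{ratio}, the first term tends to $2/3$. For fixed $m$, the two terms of the sum with a factor $f(m,0)$ together tend to $12^{-m-1}f(m,0)$. Tutte's formula gives
\[
\sum_{m\ge0}12^{-m}f(m,0)=4\sum_{k\ge1}\frac{4^{-k}}{k+1}\binom{2k}k=4 .
\]
These contributions add up to $1$. All terms are nonnegative, so
\begin{equation}\label{handle}
n^2\,\tau(n-2,g_n-1)=o(\tau(n,g_n)).
\end{equation}
Now cut along a non-separating simple cycle of length $2\ell$. Close each of the two new faces with $\ell-1$ quadrangles in a fixed way; for $\ell=1$, glue its two sides together. The result has $n+2\ell-2$ faces and genus $g_n-1$, and two marked oriented edges suffice to undo the operation. The expected number of such cycles is thus at most $Cn^2\tau(n+2\ell-2,g_n-1)/\tau(n,g_n)$. This tends to $0$ by \eqref{ratio} and by \eqref{handle} at size $n+2\ell$.
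\end{proof}

\subsection{Comparison with planar weights}

We first show that a boundary costs no more in genus $g$ than in the plane, on the exponential scale.

\begin{lemma}\label{Lclose}
For every $\eta>0$ there are constants $C_1,L$ and integers $V_p\in[0,Lp]$ such that, for all $m,g\ge0$ and $p\ge1$,
\[
(2m+p)\,a(m,g,p)\le C_1\,e^{\eta p}\,W(p)\,12^{-V_p}f(m+V_p,g).
\]
\end{lemma}

\begin{proof}
We consider two kinds of \emph{moves}, which delete the root edge of a quadrangulation with a boundary. In the first, this edge borders an inner face, and the half-perimeter increases by $1$. In the second, it is a bridge, and we discard a specified planar map of half-perimeter $k\ge0$ attached at a specified end. The half-perimeter then decreases by $k+1$.

A move that changes the half-perimeter by $j$ and removes $m'$ inner faces gets the weight $8^j12^{-m'}$. The formula for $W$ gives $\sum_k8^{-k}W(k)=4/3$ and $\sum_k(k+1)8^{-k}W(k)=8/3$. So the weights form a probability measure, under which $j$ has mean zero. This is the peeling walk of \cite{Budd}.

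Started from $0$, the walk reaches $1$ almost surely. Hence there is a \emph{finite} set of sequences of moves, each ending at its first visit to $1$, with total weight at least $e^{-\eta/2}$. Say that they never go below $-B$. Start from half-perimeter $1$, make $\min(B,p-1)$ moves of the first kind, and then concatenate sequences from this set until $p$ is reached. The resulting sequences stay positive, visit $p$ only at the end, and remove at most $Lp$ faces. Their total weight is at least $e^{-\eta p/2}/C$. For some $V_p\le Lp$, the number of those that remove exactly $V_p$ faces is therefore at least
\[
\frac{12^{V_p}\,8^{-p}\,e^{-\eta p/2}}{C(Lp+1)}\ge\frac{12^{V_p}}{C_1e^{\eta p}W(p)} .
\]

Take a map counted by $a(m,g,p)$, mark one of its $2m+p$ edges, and undo one of these sequences. We get a map of half-perimeter $1$ and genus $g$, with $m+V_p$ inner faces and a marked edge. There are $f(m+V_p,g)$ such objects. The construction is injective: the moves are recovered by always discarding the component without the marked edge, and stopping at half-perimeter $p$.
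\end{proof}

For a pattern $t$, let $F_{n,K}(t)$ be the number of families $(q_h)$ of quadrangulations with a boundary, indexed by the holes of $t$, such that:
\begin{itemize}
\item $q_h$ has half-perimeter $p_h$;
\item the total number of inner faces is $n-|t|$, and the total genus is $g_n$;
\item every $q_h$ with at most $K$ edges is planar.
\end{itemize}
This number decreases with $K$.

\begin{proposition}\label{Ptransfer}
For every $\eta>0$ there are $K$ and $C$ such that, for all large $n$ and all patterns $t$,
\[
F_{n,K}(t)\le C\,e^{\eta\|t\|}\,w(t)\,\tau(n,g_n).
\]
\end{proposition}

\begin{proof}
It suffices to get $4\eta$ in the exponent. Take $C_1,L,V_p$ from Lemma \ref{Lclose} and an integer $K\ge144C_1/\eta$. Let $P=\sum_hp_h$. Write $m_h$ and $E_h=2m_h+p_h$ for the numbers of inner faces and of edges of $q_h$, and let $J=\{h:E_h>K\}$.

If $J$ is empty, then $g_n=0$ and $n\le K\|t\|$. There are at most $12^nw(t)\le C\|t\|^{5/2}w(t)\tau(n,0)$ such families.

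Now fix $J\ne\emptyset$ and the planar maps $q_h$, $h\notin J$. They have $m_0\le KP$ inner faces in total. Set
\[
N=\sum_{h\in J}(m_h+V_{p_h})+2|J|-2=n-|t|-m_0+\sum_{h\in J}V_{p_h}+2|J|-2 .
\]
Then $|N-n|\le(K+L+2)\|t\|$. Also $2N+1\le(2L+4)P\max_hE_h$, and so
\[
(2N+1)\prod_{h\in J}E_h^{-1}\le CPK^{-|J|}.
\]
Apply Lemma \ref{Lclose} to each $h\in J$, and sum over sizes and genera with \eqref{conv}. The number of ways to complete the family is at most
\[
CP\,\tau(N,g_n)\prod_{h\in J}\frac{C_1e^{\eta p_h}W(p_h)}{K\,12^{V_{p_h}}}
\le CP\,e^{\eta\|t\|}\,\tau(n,g_n)\,12^{-|t|-m_0}\prod_{h\in J}\eta\,e^{\eta p_h}W(p_h).
\]
Here we used Lemma \ref{Lratio} with $\eta/(K+L+2)$. Summing $12^{-m_0}$ over the maps $q_h$, $h\notin J$, gives at most $\prod_{h\notin J}W(p_h)$. Summing over $J$ then gives at most
\[
CP\,e^{\eta\|t\|}\,\tau(n,g_n)\,w(t)\prod_h(1+\eta e^{\eta p_h})\le C\,e^{4\eta\|t\|}\,w(t)\,\tau(n,g_n).\qedhere
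\]
\end{proof}

\section{Chains of balls}\label{S5}

A \emph{$k$-chain} in $Q_n$ is a sequence $\xi=(x_i,\rho_i)_{1\le i\le k}$ of vertices and integers with $|\rho_i-r|\le6s$, such that each ball $B_{\rho_i}(x_i)$ has a hole and
\[
d(x_i,x_j)\ge\rho_i+\rho_j+1\quad\text{for }i\ne j,\qquad\text{with equality when }|i-j|=1 .
\]
Its \emph{mass} and its \emph{defect} are
\[
\mathfrak m(\xi)=\prod_{i=1}^k\frac1{v(x_i)},\qquad D(\xi)=\sum_{i=1}^kD(x_i).
\]
The essential feature of the next statement is that $\Lambda$ depends neither on $A$ nor on $r$.

\begin{proposition}\label{Pchain}
There is $\Lambda=\Lambda(\delta)\ge e^2$ with the following property. For every $A>0$ and every large enough $r$, w.h.p.\ all balls of radius $3r$ in $Q_n$ have at most $\log^2n$ faces, and
\begin{equation}\label{peierls}
\sum_{k\ge1}\Lambda^{-k}\sum_{k\text{-chains }\xi}\mathfrak m(\xi)\,e^{AD(\xi)}\le n\log n .
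\end{equation}
How large $r$ must be does not depend on the sequence $(g_n)$.
\end{proposition}

We will turn a chain into a planar pattern, bound the weight of this pattern by a product over its balls, and estimate each factor on the sphere.

\begin{proof}
Let $\eta=\lambda/(12(4r)^4)$, with $\lambda$ from Lemma \ref{Lvol}. Take $K\ge7r$ for which Proposition \ref{Ptransfer} holds. By Lemma \ref{Lcycles} we may work on $\mathcal N_K$.

\medskip\noindent\emph{First step: the pattern of a chain.}
The balls $b_i=B_{\rho_i}(x_i)$ of a chain share no face, because two vertices of a face are at distance at most $2$. For $i<k$, take a geodesic from $x_i$ to $x_{i+1}$. Let $e_i=\{a_i,a_i'\}$ be its edge with $d(x_i,a_i)=\rho_i$ and $d(a_i',x_{i+1})=\rho_{i+1}$. No vertex is within distance $\rho_j$ of $x_j$ for two values of $j$. So $e_i$ is glued in none of the balls, and the edges $e_i$ have no common endpoints, except that $a_{i-1}'=a_i$ may occur.

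Choose a corner of a hole of $b_i$ at $a_i$, and a corner of a hole of $b_{i+1}$ at $a_i'$. If $a'_{i-1}=a_i$, use the same corner of $b_i$ twice. Joining these corners by $k-1$ bridges gives a map with holes $t$, with $\|t\|\le3\sum_i|b_i|$.

Shrink the balls slightly and connect them by disjoint thin bands along the $e_i$. This realizes $t$, with its holes removed, as a connected subsurface $\Sigma$ of $Q_n$. Every vertex of $b_i$ is within distance $\rho_i+1$ of $x_i$ in $b_i$. Hence the homology of $\Sigma$ is generated by closed walks of length at most $2\max_i\rho_i+3\le K$. On $\mathcal N_K$, every simple closed curve of $\Sigma$ therefore separates $Q_n$. It follows that $\Sigma$ has genus $0$, and that each component of its complement has a single boundary curve.

Thus $t$ is a pattern. Capping the component behind the hole $h$ with a polygon gives a quadrangulation $q_h$ of half-perimeter $p_h$. The edges of the maps $q_h$ are the edges of $Q_n$ that are glued in no ball, each $e_i$ being doubled. Their genera add up to $g_n$. If some $q_h$ with at most $K$ edges were not planar, it would yield a homologically nontrivial closed walk of length at most $K$ in $Q_n$. So $(q_h)$ is counted by $F_{n,K}(t)$.

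Root each $b_i$ at some edge leaving $x_i$. The radii, the rooted balls, the attachment of the bridges and the family $(q_h)$ determine the chain and the map $Q_n$, re-rooted at the root of $b_1$.

\medskip\noindent\emph{Second step: factorization.}
A hole of $t$ that contains bridges arises by merging holes of $j\ge2$ consecutive balls. If their half-perimeters are $p_1,\dots,p_j$, its half-perimeter is $p_1+\dots+p_j+j-1\ge\sqrt{p_1p_j}$. Since $W(p)\asymp8^pp^{-5/2}$,
\[
W(p_1+\dots+p_j+j-1)\le C^j\,(p_1p_j)^{-5/4}\prod_{l=1}^jp_l^{5/2}\,W(p_l).
\]
The first and last of these holes contain one end of a bridge, and the others contain two. So $w(t)$ is at most $C^k\prod_iw(b_i)$, times a factor $p_h^{5/4}$ for each end of a bridge, where $h$ is the hole of the ball in which that end lies. The hole $h$ has $2p_h$ corners, and two bridges in one corner can be ordered in two ways. As $S(b_i)\ge1$, summing over all attachments gives
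\begin{equation}\label{factor}
\sum w(t)\le C_2^k\prod_{i=1}^kw(b_i)\,S(b_i)^2,
\end{equation}
with an absolute constant $C_2$.

Given $Q_n$, the variables $D(x_i)$ are independent, since they involve disjoint sets of weights. The law of $Q_n$ is invariant under re-rooting at a uniform one of its $4n$ oriented edges. Combining Proposition \ref{Ptransfer} with \eqref{factor} and \eqref{markov}, we find, for large $n$ and all $k$,
\begin{equation}\label{moment}
\E\Bigl[\one_{\mathcal N_K}\sum_{k\text{-chains }\xi}\mathfrak m(\xi)e^{AD(\xi)}\Bigr]\le C(r)\,n\,(C_2Z)^k,
\end{equation}
where
\[
Z=\sum_{|\rho-r|\le6s}\int\frac{S(B_\rho)^2}v\,e^{3\eta|B_\rho|}\,\E[e^{AD}]\,d\mu .
\]

\medskip\noindent\emph{Final step: the factor of one ball.}
If $S(B_\rho)>0$, the diameter is at least $\rho\ge r/2$. Since $r^9\cdot r^{-4}\cdot r^{-6}=r^{-1}$,
\[
Z=\frac1r\sum_{|\rho-r|\le6s}\int\Bigl(\frac{S(B_\rho)}{r^{9/2}}\Bigr)^2\cdot\frac{r^4}v\cdot e^{3\eta|B_\rho|}\cdot\E[e^{AD}]\,d\mu_r .
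\]
The sum has at most $r$ terms. The first three factors are bounded in $L^4(\mu_r)$, uniformly in $r$ and $\rho$. This follows from Lemmas \ref{Lholes}, \ref{Lsmall} and \ref{Lvol} respectively, using $12\eta|B_\rho|\le\lambda N_{4r}/(4r)^4$ and the bound on the mass of $\mu_r$. By Lemma \ref{Ldef}, the fourth factor differs from $1$ by a term whose $L^4(\mu_r)$ norm tends to $0$.

H\"older's inequality gives $Z\le C_3$ for all large $r$, with $C_3$ independent of $A$. Take $\Lambda=\max(e^2,2C_2C_3)$. Then \eqref{peierls} follows from \eqref{moment} and Markov's inequality.

The first step applies equally to a single ball of radius $3r$. The probability that $\mathcal N_K$ holds and that some such ball has more than $\log^2n$ faces is therefore at most
\[
C(r)\,n\int e^{2\eta|B_{3r}|}\,\one_{\{|B_{3r}|>\log^2n\}}\,d\mu\le C(r)\,n\,e^{-\eta\log^2n}\longrightarrow0.\qedhere
\]
\end{proof}

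\section{Main results for the first-passage percolation distance}\label{S6}

Take $A=\delta^{-1}\log\Lambda$, and fix $r$ large enough for Proposition \ref{Pchain}. We argue deterministically on the event of that proposition, for large $n$. In particular every ball of radius at most $3r$ has a hole. The only randomness in this section is an auxiliary choice of centres.

Call a random chain $\Xi$ \emph{spread} if $\P(\Xi=\xi)\le\mathfrak m(\xi)$ for every chain $\xi$. If $k$ denotes its length, \eqref{peierls} gives $\E[\Lambda^{-k}e^{AD(\Xi)}]\le n^2$. Hence every spread chain has an outcome with
\begin{equation}\label{good}
D(\Xi)\le\frac{k\log\Lambda+2\log n}A\le\delta\,(k+\log n).
\end{equation}
We build spread chains along paths in two ways, one for each bound.

\subsection{The lower bound}

\begin{lemma}\label{Lfollow}
Let $\gamma$ be a path of $\Gamma$ from $x$ to $y$. There is a spread chain $(x_i,\rho_i)_{i\le k}$ with $\rho_i\le r+s-1$, such that $d(x,x_1)\le s$, $d(y,x_k)\le2r+s$, and $\gamma$ passes within distance $s$ of $x_1,\dots,x_k$ in this order.
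\end{lemma}

\begin{proof}
We first build a tree of balls. Let $y_1=x$. Given $y_i$, choose $z_i$ uniformly among the vertices within distance $s$ of $y_i$. Define radii $\sigma_i$ and functions $\Phi_i$ by
\[
\sigma_1=r,\qquad\sigma_i=\Phi_{i-1}(z_i)-1\ \ (i\ge2),\qquad\Phi_i(\cdot)=\min_{j\le i}\bigl(d(\cdot,z_j)-\sigma_j\bigr).
\]
If $\Phi_i(y)\le r$, stop. Otherwise let $y_{i+1}$ be the last vertex of $\gamma$ at which $\Phi_i\le r$. It comes strictly after $y_i$, so the procedure ends, at some step $m$.

The function $\Phi_i$ changes by at most $2$ along an edge of $\Gamma$. So $\Phi_i(y_{i+1})\in\{r-1,r\}$, and $r-s-2\le\sigma_{i+1}\le r+s-1$. In particular the $y_i$ are at mutual distance at least $2r-2s-3>2s$.

By construction $d(z_i,z_j)\ge\sigma_i+\sigma_j+1$ for $j<i$. For each $i\ge2$ equality holds for some $j<i$, which we call the parent of $i$. The ancestral line from $1$ to $m$ is a chain. If $m\ge2$ then $\Phi_{m-1}(y)>r$, so in all cases $d(y,z_m)\le\sigma_m+r\le2r+s$.

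To see that this chain is spread, fix a chain with centres $x_1,\dots,x_k$. For each $l$, at most one step $i$ has $d(y_i,x_l)\le s$, and this is known before $z_i$ is drawn. At that step $z_i=x_l$ with conditional probability at most $1/v(x_l)$. Different centres require different steps. So they are all drawn with probability at most $\prod_l1/v(x_l)$.
\end{proof}

\begin{proposition}\label{Plower}
For all $x,y\in V(\Gamma)$ we have $\dfpp^\Gamma(x,y)\ge\bc_\Gamma(1-10\delta)\,d(x,y)-C(r)\log n$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Lfollow} to an optimal path $\gamma$, and take an outcome satisfying \eqref{good}. The triangle inequality gives $d(x,y)\le k(2r+2s)$.

Let $1<i<k$ be such that $D_\Gamma^-(x_i)=0$. From its passage near $x_i$, follow $\gamma$ forwards and backwards until it first reaches distance at least $r_0$ from $x_i$. This happens in both directions, because $\gamma$ passes near $x_{i-1}$ and $x_{i+1}$. Each of the two pieces has weight at least $\bc_\Gamma(r-8s)$. Their edges are glued edges or diagonals of $B_{\rho_i}(x_i)$, so the pieces for different $i$ share no edge. Therefore
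\[
\dfpp^\Gamma(x,y)\ge2\bc_\Gamma(r-8s)\bigl((1-\delta)k-2-\delta\log n\bigr).
\]
We conclude with $k\ge d(x,y)/(2r+2s)$ and $s\le\delta r$.
\end{proof}

\subsection{The upper bound}

For the upper bound no part of the geodesic can be neglected. We therefore need chains whose centres lie near prescribed points.

\begin{lemma}\label{Lsteer}
Let $\gamma(0),\dots,\gamma(\ell)$ be a $d$-geodesic, and let $t_1,\dots,t_k$ be integers in $[0,\ell]$ with $t_{i+1}=t_i+2r$. There is a spread $k$-chain with $d(x_i,\gamma(t_i))\le3s$ for all $i$.
\end{lemma}

\begin{proof}
Let $m_1=t_1$ and $\rho_1=r$. Given $m_i$, choose $x_i$ uniformly within distance $s$ of $\gamma(m_i)$. For $i\ge2$ set $\rho_i=d(x_{i-1},x_i)-\rho_{i-1}-1$. Put $u_i=m_i+\rho_i$ and
\[
m_{i+1}=\min\bigl(\ell,\lfloor(u_i+t_{i+1}+r)/2\rfloor\bigr).
\]
Suppose that $|u_i-t_i-r|\le2s+2$, which is true for $i=1$. Then $|m_{i+1}-t_{i+1}|\le s+2$, and the truncation at $\ell$ can matter only if $i+1=k$. Since $\gamma$ is a geodesic,
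\[
\rho_{i+1}=m_{i+1}-u_i-1+\theta\qquad\text{with }|\theta|\le2s .
\]
Hence $|\rho_{i+1}-r|\le5s+5\le6s$. If $i+1<k$, then $u_{i+1}=2m_{i+1}-u_i-1+\theta$ is within $2s+2$ of $t_{i+1}+r$, so the induction continues.

We get $d(x_i,\gamma(t_i))\le2s+2\le3s$. Non-consecutive centres are at distance at least $4r-6s>2r+12s+1$, so we have a chain. Each $x_i$ is drawn with conditional probability at most $1/v(x_i)$, so the chain is spread.
\end{proof}

\begin{proposition}\label{Pupper}
For all $x,y\in V(\Gamma)$ we have $\dfpp^\Gamma(x,y)\le\bigl(\bc_\Gamma(1+2\delta)+2\delta\bigr)d(x,y)+C(r)\log n$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a $d$-geodesic from $x$ to $y$, of length $\ell$. Let $J=\lfloor2\ell/r\rfloor$, let $z_j=\gamma(jr/2)$ for $0\le j\le J$, and let $z_{J+1}=y$. These vertices belong to $\Gamma$ because $r/2$ is even.

Apply Lemma \ref{Lsteer} and \eqref{good} to each residue class of $j$ modulo $4$. We obtain vertices $x_0,\dots,x_J$ with $d(x_j,z_j)\le3s$ and
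\[
\sum_{j=0}^JD(x_j)\le\delta\,(J+1+4\log n).
\]
By the definition of $D_\Gamma^+$, we have $\dfpp^\Gamma(z_j,z_{j+1})\le\bc_\Gamma(r/2+s)+rD(x_j)$. Summing over $j$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $\delta$ with $(10\max(\bc,\bc')+2)\delta\le\ve$, and combine Propositions \ref{Pchain}, \ref{Plower} and \ref{Pupper}. The scale $r$, and hence $C(r)$, depends only on $\ve$ and on the law of the weights.
\end{proof}

\section{Main results for Tutte's bijection}\label{S7}

\subsection{Optimality of the logarithmic error}

\begin{proof}[Proof of Theorem \ref{T2}]
The first assertion is Theorem \ref{T1} with unit weights, for which $\bc'=1$.

For the second we look for a tentacle, in the spirit of \cite{BCL}. Let $j=\lceil\frac16\log n\rceil$. A \emph{tail} of a map is a path of $j$ edges that ends at a leaf and whose intermediate vertices have degree $2$. Take a map with $n$ edges, genus $g_n$ and no tail, and attach a path of $j$ edges at one of its $2n$ corners. The new map has exactly one tail, so this operation is injective. By Lemma \ref{Lratio}, for large $n$,
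\[
\P(M_n\text{ has no tail})\le\frac{\tau(n+j,g_n)}{2n\,\tau(n,g_n)}\le\frac{13^j}{2n}\longrightarrow0 .
\]
The two ends of a tail are at distance $j$ in $M_n$. They lie on a common face of $M_n$, so they have a common neighbour in $Q_n$.
\end{proof}

\subsection{Distances exceed the logarithmic scale}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Proposition \ref{Pchain} with $\delta=1/100$, $A=1$ and a large $r\ge2a\ve^{-1}\log\Lambda$. Let $d(x,y)\le a\log n$, and apply Lemma \ref{Lfollow} to a $d$-geodesic from $x$ to $y$. The passages near successive centres are at least $r$ apart, so the chain has length at most $k_0=1+(a\log n)/r$. Since it is spread,
\[
1\le\sum_{k\le k_0}\ \sum_{k\text{-chains }\xi}\mathfrak m(\xi)\,\one_{\{d(x,x_1)\le s,\ d(y,x_k)\le2r+s\}} .
\]
At most $4\log^2n$ vertices lie within distance $2r+s$ of any given vertex. Summing over $x,y$ and using \eqref{peierls}, the number of pairs at distance at most $a\log n$ is at most
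\[
16\log^4n\cdot\Lambda^{k_0}\,n\log n\le16\Lambda\,n^{1+\ve/2}\log^5n\le n^{1+\ve}
\]
for large $n$.

The map $Q_n$ has $n+2-2g_n\sim n$ vertices. Since $a$ is arbitrary, $\diam Q_n/\log n\to\infty$ in probability. Dividing the bounds of Theorems \ref{T1} and \ref{T2} by $\diam Q_n$ completes the proof.
\end{proof}

\end{document}
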